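\documentclass{amsart}

\usepackage{mathrsfs,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}{Corollary}[thm]

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\calL{\mathcal{L}}
\def\X{\mathscr{X}_{k,d,n}}

\title[Stability of linear systems via Hadamard's inequality]{On the GIT stability of linear systems via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Hattori and Zanardini for the GIT stability of a linear system of hypersurfaces in projective space. The proof starts from the definition of (semi)stability and uses only Hadamard's inequality, the singular value decomposition and compactness. In particular, it does not use the Hilbert--Mumford criterion. It also shows that only orthonormal generators need to be tested.
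\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Write $S_d$ for the space of complex forms of degree $d$ in $x_0,\ldots,x_n$, and $\X$ for the Grassmannian of its $(k+1)$-dimensional subspaces. The points of $\X$ are the $k$-dimensional linear systems of degree $d$ on $\P^n$. The group $G=SL_{n+1}(\C)$ acts on $\X\subset\P(\Lambda^{k+1}S_d)$, and in this note we are concerned with the points that are (semi)stable in the sense of geometric invariant theory (GIT).

Hattori and Zanardini \cite[Theorem 1.1]{HZ} reduced the description of these points to the case of hypersurfaces. We give a new proof of their result:

\begin{thm}[= Theorem \ref{main}, (i)$\iff$(ii)]\label{intro}
For $\calL\in\X$ to be GIT stable (resp.\ semistable), it is necessary and sufficient that the hypersurface $H_1+\ldots+H_{k+1}$ be GIT stable (resp.\ semistable) whenever $H_1,\ldots,H_{k+1}$ generate $\calL$.
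\end{thm}

The idea is to compare lengths. For a basis $f_1,\ldots,f_{k+1}$ of $\calL$, the length of $f_1\wedge\ldots\wedge f_{k+1}$ measures the volume of a parallelepiped, and the length of $f_1\cdots f_{k+1}$ is comparable to the product of the lengths of its edges. The two directions of the theorem then come from the two halves of Hadamard's inequality:
\begin{quote}
\centering\itshape The volume is at most the product of the edges,\\ with equality when the edges are orthogonal.
\end{quote}

At no extra cost, this reduces the test to a compact set of bases:

\begin{thm}[= Theorem \ref{main}, (i)$\iff$(iii)]
In Theorem \ref{intro} it is enough to consider the generators whose equations are orthonormal for one Hermitian inner product on $\calL$, chosen arbitrarily.
\end{thm}

We also recover the refinements in \cite{HZ} in which one generator is prescribed (Corollaries \ref{prescribed} and \ref{subsystem}).

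The proof in \cite{HZ} extends Zanardini's work on pencils \cite{Zan}, and part of it was found independently by Papazachariou \cite{Pap}. It starts from the Hilbert--Mumford criterion, rewrites it in Pl\"ucker coordinates, and compares weights in two lemmas, proved by expanding a determinant and by an inductive elimination. Closely related are Fedorchuk's description of the weight of a subspace by initial monomials \cite[Lemma 3.1.2]{Fed} and the bases compatible with a valuation used by Fujita and Odaka \cite{FO}. The recent versions of the theorem for polystability \cite[Section 2.1]{HPZ} and for K-stability \cite[Theorem A]{AH} likewise work with weights or valuations.

The argument below needs no one-parameter subgroups, weights, minors or induction. Above all, it dispenses with the Hilbert--Mumford criterion, which is the one substantial theorem behind the earlier proof. Its ingredients are classical. The study of stability through lengths of vectors is due to Kempf and Ness \cite{KN}, although we use none of their results. Lemma \ref{limit} is an instance of standard facts in GIT, and our direct proof of it borrows the reduction to diagonal matrices from Richardson's proof of the Hilbert--Mumford criterion (see \cite{Bir} and \cite[Section 15]{HS}).

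As in \cite{HZ}, the ground field is $\C$, and our proof makes essential use of this.

\section{Notations and background}

We regard $\calL\in\X$ as a subspace of $S_d$. If $f_1,\ldots,f_{k+1}$ is a basis of $\calL$ and $H_i$ is the hypersurface $f_i=0$, then $\calL$ and $H_1+\ldots+H_{k+1}$ are represented, respectively, by the non-zero vectors
\[
f_1\wedge\ldots\wedge f_{k+1}\in\Lambda^{k+1}S_d
\qquad\text{and}\qquad
f_1\cdots f_{k+1}\in S_{d(k+1)},
\]
and their (semi)stability is that of these vectors.

Recall that a non-zero vector $w$ in a representation of $G$ is semistable if $0\notin\overline{Gw}$. It is stable if $Gw$ is closed and the stabilizer is finite, that is, if the orbit map $g\mapsto gw$ is proper (see \cite[Proposition 2.2]{GIT}). These conditions can be read in the Euclidean topology. Writing $g_j\to\infty$ when the operator norms $\|g_j\|$ tend to infinity, we can therefore spell out their negations as follows:

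\begin{defi}\label{def}
The vector $w$ is \textbf{non-stable} (resp.\ \textbf{unstable}) if there is a sequence $g_j\to\infty$ in $G$ such that $g_jw$ is bounded (resp.\ tends to $0$).
\end{defi}

We give each $S_e$ the $L^2$ inner product on the unit sphere of $\C^{n+1}$. It is invariant under $SU(n+1)$, and distinct monomials are orthogonal. We give $\Lambda^{k+1}S_d$ the induced inner product. We will use three elementary facts.

First, there is a constant $C>0$ such that for all $f_1,\ldots,f_{k+1}\in S_d$
\begin{equation}\label{product}
C^{-1}\prod_i\|f_i\|\;\le\;\|f_1\cdots f_{k+1}\|\;\le\;C\prod_i\|f_i\|.
\end{equation}
Indeed, by scaling we may assume that all $\|f_i\|=1$. A product of non-zero forms is non-zero, so the middle term is then a positive continuous function on a compact set.

Second, Hadamard's inequality says that
\begin{equation}\label{hadamard}
\|f_1\wedge\ldots\wedge f_{k+1}\|\;\le\;\prod_i\|f_i\|,
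\end{equation}
with equality if the $f_i$ are pairwise orthogonal.

Third, we have the singular value decomposition. If $A$ is a linear map between finite-dimensional Hermitian spaces, then its source has an orthonormal basis whose images under $A$ are pairwise orthogonal, namely an orthonormal eigenbasis of $A^*A$. In matrix form, every $g\in G$ can be written as $g=uDv$ with $u,v\in SU(n+1)$ and $D\in G$ diagonal.

\section{The stability criterion}

We first check that, in Definition \ref{def}, a form may be replaced by a sequence converging to it.

\begin{lema}\label{limit}
Let $F_j\to F\neq0$ in $S_e$ and let $g_j\to\infty$ in $G$. If $g_jF_j$ is bounded (resp.\ tends to $0$), then $F$ is non-stable (resp.\ unstable).
\end{lema}

\begin{proof}
Write $g_j=u_jD_jv_j$ as above, and pass to a subsequence so that $v_j\to v$ in $SU(n+1)$. Then $v_jF_j\to vF$. Hence, for large $j$, each coefficient of $vF$ is at most twice the corresponding coefficient of $v_jF_j$ in absolute value. The monomials are orthogonal and $D_j$ only rescales them, so
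\[
\|D_jvF\|\le2\|D_jv_jF_j\|=2\|g_jF_j\|.
\]
Since $\|D_jv\|=\|g_j\|\to\infty$, the sequence $D_jv$ is as required in Definition \ref{def}.
\end{proof}

We can now prove:

\begin{thm}\label{main}
Let $\calL\in\X$, and fix any Hermitian inner product $b$ on $\calL$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\calL$ is stable (resp.\ semistable);
\item $f_1\cdots f_{k+1}$ is stable (resp.\ semistable) for every basis $f_1,\ldots,f_{k+1}$ of $\calL$;
\item $f_1\cdots f_{k+1}$ is stable (resp.\ semistable) for every $b$-orthonormal basis of $\calL$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). For every $g\in G$, applying \eqref{hadamard} and \eqref{product} to the forms $gf_i$ gives
\[
\|g(f_1\wedge\ldots\wedge f_{k+1})\|\le\prod_i\|gf_i\|\le C\,\|g(f_1\cdots f_{k+1})\|.
\]
Thus, if $f_1\cdots f_{k+1}$ is non-stable (resp.\ unstable), then so is $\calL$.

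(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $\Omega$ be the wedge product of a $b$-orthonormal basis. Up to a scalar of absolute value one, it does not depend on that basis. Suppose that $\calL$ is non-stable (resp.\ unstable), and take $g_j\to\infty$ such that $g_j\Omega$ is bounded (resp.\ tends to $0$). The singular value decomposition of $g_j\colon(\calL,b)\to S_d$ gives a $b$-orthonormal basis $f_{1,j},\ldots,f_{k+1,j}$ whose images under $g_j$ are pairwise orthogonal. Let $F_j=f_{1,j}\cdots f_{k+1,j}$. By \eqref{product} and the equality case of \eqref{hadamard},
\[
\|g_jF_j\|\le C\prod_i\|g_jf_{i,j}\|=C\,\|g_j\Omega\|.
\]
The $b$-orthonormal bases form a compact set, so a subsequence of the $F_j$ converges to the product $F$ of such a basis. By Lemma \ref{limit}, $F$ is non-stable (resp.\ unstable), and (iii) fails.
\end{proof}

This completes the proof of Theorem \ref{intro}. In the applications in \cite{HZ} it is useful to fix one generator in advance (cf.\ \cite[Lemma 3.2 and Corollary 3.3.2]{HZ}). Here this follows from the triangle inequality:

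\begin{cor}\label{prescribed}
Let $\calL\in\X$ be non-stable (resp.\ unstable). Then every non-zero $h\in\calL$ belongs to a basis $h,f_2,\ldots,f_{k+1}$ whose product is non-stable (resp.\ unstable).
\end{cor}

\begin{proof}
By Theorem \ref{main} and \eqref{product}, there are a basis $f_1,\ldots,f_{k+1}$ and a sequence $g_j\to\infty$ such that $\prod_i\|g_jf_i\|$ is bounded (resp.\ tends to $0$). Write $h=\sum_i c_if_i$. After passing to a subsequence and renumbering, we have $c_1\ne0$, and $\|g_jf_1\|\ge\|g_jf_i\|$ for all $j$ and all $i$ with $c_i\neq0$. Then $h,f_2,\ldots,f_{k+1}$ is a basis and $\|g_jh\|\le\left(\sum_i|c_i|\right)\|g_jf_1\|$. We conclude by \eqref{product}.
\end{proof}

In particular, we recover \cite[Corollary 3.3.3]{HZ}:

\begin{cor}\label{subsystem}
Let $k\ge1$. A non-stable (resp.\ unstable) $\calL\in\X$ that has a semistable member contains a non-stable (resp.\ unstable) linear system of dimension $k-1$.
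\end{cor}

\begin{proof}
Apply Corollary \ref{prescribed} to a semistable $h\in\calL$, and let $\varepsilon=\inf_{g\in G}\|gh\|>0$. By \eqref{hadamard} and \eqref{product}, for every $g\in G$ we have
\[
\varepsilon\,\|g(f_2\wedge\ldots\wedge f_{k+1})\|\le C\,\|g(hf_2\cdots f_{k+1})\|.
\]
So the span of $f_2,\ldots,f_{k+1}$ is non-stable (resp.\ unstable).
\end{proof}

\begin{rmk}
Theorem \ref{intro} is exactly \cite[Theorem 1.1]{HZ}. Its restatement as Theorem 3.3 in the arXiv version of \cite{HZ} speaks of distinct members of $\calL$, and for $k\geq2$ this must be read as linearly independent members. For instance, the net of all lines in $\P^2$ is semistable, because $G$ fixes $x_0\wedge x_1\wedge x_2$. But the product $x_0x_1(x_0+x_1)$ of three distinct members is unstable, because the substitution $(x_0,x_1,x_2)\mapsto(tx_0,tx_1,t^{-2}x_2)$ multiplies it by $t^3$.
\end{rmk}

\end{document}
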